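# Sharp algebraic localization of nonlinear multiscale correctors for the $p$-Laplacian with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract**

The localization of nonlinear fine-scale correctors is analyzed for the $p$-Laplace equation with a bounded measurable coefficient. For uniformly elliptic problems, truncating the corrector problems to patches of $\ell$ coarse layers causes an error that decays exponentially in $\ell$. We show that this fails for every $p\neq2$ and that the optimal uniform rate in the natural distance is $\ell^{-p/|p-2|}$. The upper bound needs neither a regularization nor assumptions on the solution, and it yields a convergent multiscale scheme. The matching lower bound holds for every local reconstruction, whatever its artificial boundary conditions. In dimension three and higher it is attained with a periodic scalar coefficient and zero load.

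## 1 Introduction

Elliptic equations whose coefficients vary on many unresolved scales cannot be approximated accurately by standard finite elements on a coarse mesh. The Localized Orthogonal Decomposition (LOD) and related methods [1, 11, 12, 16] therefore reconstruct the fine scales from a coarse function, by minimizing the energy among all functions with the same coarse data. This corrector problem is global. It becomes affordable when it is replaced by independent problems on patches of $\ell$ coarse layers, closed by artificial boundary conditions. For linear equations the resulting error decays exponentially in $\ell$, so that $\ell\approx|\log H|$ suffices on a mesh of size $H$.

In this paper we determine what remains of this principle for the $p$-Laplacian, whose ellipticity degenerates where the gradient vanishes. With $\gamma=p/|p-2|$, the results are the following.

- For every $1<p<\infty$, $p\ne2$, and every uniformly positive bounded coefficient, the localization error in the natural distance is at most $C\ell^{-\gamma}$, relative to the size of the data (Theorems 3.1 and 3.3). This gives an a priori estimate for a multiscale scheme (Theorem 3.4).
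- No reconstruction that uses coarse data from $\ell$ layers has a better uniform rate (Theorem 4.5 and Corollary 4.7). In particular, exponential localization is false for every $p\neq2$. For $d\ge3$ the example has zero load. For $d=2$ it has a constant coefficient and an oscillating load.
- A uniform localization error of order $H$ thus requires, and is achieved by, a number of layers of order $H^{-1/\gamma}$. Since $\gamma>1$, the patches still shrink as $H\to0$.

Several extensions of the linear theory to nonlinear fluxes are known. Linearized correctors for strongly monotone problems are analyzed in [18]. In [10] the $p$-Laplacian is treated through a sequence of regularized linear problems, whose decay rates depend on the bounds of the linearized coefficient. Constrained nonlinear problems on oversampled patches appear in [9]. The closest work is that of Larson and Persson, who assemble such problems with a partition of unity [7] and prove exponential localization for potentials with uniformly positive and bounded Hessian [8]. The supplement of [8] treats $p$-structure with $p\ge2$, with a contraction factor that depends on a weight determined by the solution. Degenerate laws such as the $p$-Laplacian are explicitly left uncovered there. It is remarked in [10] that the nonlinear reconstruction of a single coarse degree of freedom decays exponentially. That statement concerns a perturbation of the zero state, whereas localization requires control of perturbations of arbitrary states.

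We consider the model problem

$$-\nabla\cdot\big(a|\nabla u|^{p-2}\nabla u\big)=f\quad\text{in }\Omega,\tag{1.1a}$$
$$u=g\quad\text{on }\partial\Omega.\tag{1.1b}$$

Our scheme is that of [7, 8], except that the partition of unity has width $\ell H$ instead of $H$. The upper bound combines the cut-off argument of [12] with an iteration of the type used for algebraic convergence in long cylinders [4, 5].

The lower bound rests on solutions that are constant along a periodic family of tubes. For $p>2$ such tubes absorb the coarse constraints at almost no cost, and for $p<2$ they transmit perturbations like rigid rods. Without a load, their existence is a failure of unique continuation. We adapt the frequency cascade of Pliś [17] and Miller [14]; a related example for $p=d$ is due to Martio [13]. The coefficient is then made scalar by convex integration [15], a tool applied to isotropic linear equations in [2].

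Section 2 collects the notation and some preliminary estimates. The localized scheme and its a priori analysis are given in Section 3, and the optimality of the rate is proved in Section 4. The solution with zero load used there is constructed in Appendix A.

## 2 Notation and preliminary results

The data are subject to the following conditions.

**Assumption 2.1.**

- $\Omega=(0,1)^d$ with $d\ge2$, and $1<p<\infty$ with $p\ne2$,
- $a$ is measurable and $0<\alpha\le a\le\beta$,
- $f\in L^{p'}(\Omega)$ and $g\in W^{1,p}(\Omega)$.

A prime on an exponent denotes its conjugate. We set

$$r=\max\{p,2\},\qquad s=\min\{p,2\},\qquad \theta=\frac1s-\frac1r,\qquad\text{so that}\qquad 2\gamma=\frac1\theta=\frac{rs}{r-s}.$$

The norm of $L^p(S)$ is $\|\cdot\|_{p,S}$, and $S$ is omitted when $S=\Omega$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d,p,\alpha,\beta$ and the constant $C_I$ introduced below. We write $X\simeq Y$ if also $Y\lesssim X$.

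### 2.1 The natural distance

For $\xi,\zeta\in\mathbb R^d$ let $A(\xi)=|\xi|^{p-2}\xi$, $V(\xi)=|\xi|^{(p-2)/2}\xi$ and $\Phi(\xi,\zeta)=(|\xi|+|\zeta|)^{p-2}|\zeta|^2$, all equal to zero at the origin. We use the standard inequalities [3, 6]

$$(A(\xi+\zeta)-A(\xi))\cdot\zeta\simeq|V(\xi+\zeta)-V(\xi)|^2\simeq\tfrac1p|\xi+\zeta|^p-\tfrac1p|\xi|^p-A(\xi)\cdot\zeta\simeq\Phi(\xi,\zeta),\tag{2.1}$$

$$|A(\xi+\zeta)-A(\xi)|\lesssim(|\xi|+|\zeta|)^{p-2}|\zeta|.\tag{2.2}$$

The function $\Phi$ is nondecreasing in $|\zeta|$, and $\Phi(\xi,n\zeta)\le n^r\Phi(\xi,\zeta)$ for $n\ge1$. Hence

$$\Phi(\xi,\zeta_1+\dots+\zeta_n)\le n^r\sum_{i=1}^n\Phi(\xi,\zeta_i).\tag{2.3}$$

For $u,v\in W^{1,p}(\Omega)$ and $S\subset\overline\Omega$ we define

$$D(u,v;S)=\int_S|V(\nabla u)-V(\nabla v)|^2\,dx,\qquad G(u,v;S)=\int_S(|\nabla u|^p+|\nabla v|^p)\,dx.$$

The natural distance is $D^{1/2}$. It satisfies the triangle inequality, and $D\le2G$.

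**Lemma 2.2.** *With $D=D(u,v;S)$ and $G=G(u,v;S)$,*

$$\|\nabla(u-v)\|_{p,S}\lesssim D^{1/r}G^{1/p-1/r},\qquad\|A(\nabla u)-A(\nabla v)\|_{p',S}\lesssim D^{1/s'}G^{1/p'-1/s'}.\tag{2.4}$$

*Moreover, for $\xi,\zeta\in L^p(S)^d$,*

$$\int_S\Phi(\xi,\zeta)\,dx\le\|\zeta\|_{p,S}^s\,(\|\xi\|_{p,S}+\|\zeta\|_{p,S})^{p-s}.\tag{2.5}$$

*Proof.* Let $M=|\xi|+|\zeta|$. Since $|\zeta|\le M$, $r\ge2$, $s'\ge2$ and $s\le2$, we have pointwise

$$|\zeta|^r\le\Phi M^{r-p},\qquad(M^{p-2}|\zeta|)^{s'}\le\Phi M^{(p-1)s'-p},\qquad\Phi\le|\zeta|^sM^{p-s}.$$

The claims follow from Hölder's inequality, (2.1) and (2.2). □

### 2.2 The coarse projection

Let $1/H\in\mathbb N$ and divide $\Omega$ into closed cubes of side $H$, called cells. For a union of cells $S$ let

$$N^k(S)=\{x\in\overline\Omega:\operatorname{dist}_\infty(x,S)\le kH\},\qquad N(S)=N^1(S).$$

**Assumption 2.3.** The map $I:L^p(\Omega)\to W_0^{1,p}(\Omega)$ is a linear projection with finite dimensional range $V_H$. There is a constant $C_I$, independent of $H$, such that for every cell $T$

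$$\|Iv\|_{p,T}+H\|\nabla Iv\|_{p,T}\le C_I\|v\|_{p,N(T)}\qquad\text{for }v\in L^p(\Omega),\tag{2.6a}$$
$$\|v-Iv\|_{p,T}+H\|\nabla Iv\|_{p,T}\le C_IH\|\nabla v\|_{p,N(T)}\qquad\text{for }v\in W_0^{1,p}(\Omega).\tag{2.6b}$$

**Example 2.4.** Let $\Pi$ be the $L^2$-projection onto discontinuous piecewise polynomials of a fixed coordinate degree. For degree one, averaging $\Pi v$ at the interior vertices and assigning zero to the boundary vertices gives the usual quasi-interpolation of the LOD.

For any degree, let $I_1$ average the cell means in the same way, and let $Bv$ be the cellwise product of a polynomial and a bubble function with $\Pi Bv=\Pi v$. Then $I=I_1+B(\mathrm{Id}-I_1)$ is a projection with the same kernel as $\Pi$, compare [1]. This covers the constraints on cell averages and higher moments used in [11, 16]. In both cases (2.6) follows from scaling and the Poincaré inequality.

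The fine-scale space and its restriction to a union of cells $\omega$ are

$$W=\{w\in W_0^{1,p}(\Omega):Iw=0\},\qquad W(\omega)=\{w\in W:w=0\text{ outside }\omega\}.$$

**Lemma 2.5.** *Let $w\in W$, and let $\eta$ have Lipschitz constant $\Lambda$ and vanish outside a union of cells $S$. Then $(\mathrm{Id}-I)(\eta w)\in W(N(S))$ and*

$$\nabla(\mathrm{Id}-I)(\eta w)=\eta\nabla w+z,\qquad z=0\text{ outside }N(S),\qquad\|z\|_p\lesssim\Lambda H\|\nabla w\|_{p,N^3(S)}.$$

*Proof.* We have $z=w\nabla\eta-\nabla I(\eta w)$, and the statements on the supports follow from (2.6a). Let $x_T$ be the center of a cell $T$. Since $Iw=0$, we have $I(\eta w)=I((\eta-\eta(x_T))w)$. Then (2.6a) and (2.6b) give

$$\|z\|_{p,T}\lesssim\Lambda\|w\|_{p,N(T)}\lesssim\Lambda H\|\nabla w\|_{p,N^2(T)}.$$

We sum the $p$-th powers over $T\subset N(S)$. □

### 2.3 The ideal and the local reconstructions

The solution of (1.1) minimizes $E(v)=\int_\Omega(\frac ap|\nabla v|^p-fv)\,dx$ over $g+W_0^{1,p}(\Omega)$. The corrector problems may include the load, as in [8], or omit it, so that they are independent of $f$. To cover both cases we fix $f_0\in\{f,0\}$ and denote by $E_0$ the energy with load $f_0$.

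For $q\in V_H$ and a union of cells $\omega$, let $R_\omega(q)$ be the unique minimizer of $E_0$ over $g+q+W(\omega)$. Thus $v=R_\omega(q)$ inherits its boundary values on $\partial\omega$ from $g+q$ and satisfies

$$\int_\omega aA(\nabla v)\cdot\nabla\varphi\,dx=\int_\omega f_0\varphi\,dx\qquad\text{for all }\varphi\in W(\omega).\tag{2.7}$$

The ideal reconstruction is $R=R_\Omega$. The size of the data is measured by

$$\mathcal G(q;\omega)=\|\nabla(g+q)\|_{p,\omega}^p+(H\|f_0\|_{p',\omega})^{p'},\qquad\mathcal G(q)=\mathcal G(q;\Omega).$$

**Lemma 2.6.** *We have $\|\nabla R_\omega(q)\|_{p,\omega}^p\lesssim\mathcal G(q;\omega)$, and $R_\omega:V_H\to W^{1,p}(\Omega)$ is continuous.*

*Proof.* Test (2.7) with $w=R_\omega(q)-g-q$. By (2.6b), $\|w\|_p\lesssim H\|\nabla w\|_{p,\omega}$, and Young's inequality gives the bound.

For $v=R_\omega(q)$ and $\tilde v=R_\omega(\tilde q)$, test the difference of the two equations with $v-\tilde v-(q-\tilde q)\in W(\omega)$. This yields

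$$D(v,\tilde v;\omega)\lesssim G(v,\tilde v;\omega)^{1/p'}\|\nabla(q-\tilde q)\|_p,$$

and continuity follows from (2.4). □

## 3 The localized scheme

Fix an integer $\ell\ge1$. Let $\chi_y$, $y\in\ell H\mathbb Z^d$, be the multilinear hat functions of the Cartesian grid of size $\ell H$, restricted to $\Omega$. We discard those that vanish identically. Let $Q_y$ be the support of $\chi_y$ and set $\omega_y=N^{\ell+3}(Q_y)$. The number of patches $\omega_y$ containing a given point is bounded in terms of $d$ only.

The localized reconstruction is

$$R^\ell(q)=g+q+(\mathrm{Id}-I)\sum_y\chi_y\big(R_{\omega_y}(q)-g-q\big),\tag{3.1a}$$

and the numerical solution is

$$u_{H,\ell}=R^\ell(q_\ell),\qquad q_\ell\in\operatorname*{argmin}_{q\in V_H}E(R^\ell(q)).\tag{3.1b}$$

The patch problems are independent of each other. On a cell $T$, the function $R^\ell(q)$ depends on $q$ only through its restriction to $N^{3\ell+4}(T)$.

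A minimizer in (3.1b) exists. Indeed, $R^\ell$ is continuous by Lemma 2.6, and $I(R^\ell(q)-g)=q$ together with (2.6b) makes $E\circ R^\ell$ coercive.

### 3.1 A priori error analysis for the local solutions

We first estimate the influence of the artificial boundary on a single patch.

**Theorem 3.1.** *Let Assumptions 2.1 and 2.3 hold. Let $S$ be a union of cells and $\omega=N^\ell(S)$. If $u,v\in W^{1,p}(\Omega)$ both satisfy (2.7) and $u-v\in W$, then*

$$D(u,v;S)\lesssim\ell^{-2\gamma}\,G(u,v;\omega).\tag{3.2}$$

**Remark 3.2.** The theorem applies to $u=R(q)$ and $v=R_\omega(q)$. Nothing is assumed about the set where $\nabla u$ is small or large. In particular, no Poincaré inequality with weight $|\nabla u|^{p-2}$ is needed.

*Proof of Theorem 3.1.* Let $w=u-v$, $D_i=D(u,v;N^i(S))$ and $G=G(u,v;\omega)$. We claim that

$$D_i\lesssim\frac1{j-i}\,D_j^{1-\theta}G^\theta\qquad\text{for }0\le i<j\le\ell.\tag{3.3}$$

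For $j-i\le3$ this follows from $D_i\le D_j\le2G$. Otherwise let

$$\eta(x)=\max\Big\{0,\,1-\frac{\operatorname{dist}_\infty(x,N^i(S))}{(j-i-3)H}\Big\}.$$

This function equals one on $N^i(S)$, vanishes outside $N^{j-3}(S)$, and has Lipschitz constant at most $4/((j-i)H)$. By Lemma 2.5 we may test the difference of the two equations with $(\mathrm{Id}-I)(\eta w)$, which gives

$$\int_\omega a\eta\,(A(\nabla u)-A(\nabla v))\cdot\nabla w\,dx=-\int_\omega a\,(A(\nabla u)-A(\nabla v))\cdot z\,dx.$$

From (2.1) and the bound on $z$ we obtain

$$D_i\lesssim\frac1{j-i}\,\|A(\nabla u)-A(\nabla v)\|_{p',N^j(S)}\,\|\nabla w\|_{p,N^j(S)}.$$

Since $1/r+1/s'=1-\theta$, the claim follows from (2.4).

Now let $M=\max_{0\le i\le\ell}(\ell-i)^{1/\theta}D_i$, and let $i$ attain the maximum. If $\ell-i\le1$, then $M\le2G$. Otherwise take $j=i+\lfloor(\ell-i)/2\rfloor$, so that $j-i\ge(\ell-i)/3$ and $\ell-j\ge(\ell-i)/2$. Inserting $D_j\le(\ell-j)^{-1/\theta}M$ in (3.3) yields

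$$M\lesssim(\ell-i)^{1/\theta-1}(\ell-i)^{-(1-\theta)/\theta}M^{1-\theta}G^\theta=M^{1-\theta}G^\theta.$$

In both cases $\ell^{1/\theta}D_0\le M\lesssim G$, and $1/\theta=2\gamma$. □

### 3.2 A priori error analysis for the global solution

Because the hat functions have width $\ell H$, the assembly does not lose any power of $\ell$.

**Theorem 3.3.** *Let Assumptions 2.1 and 2.3 hold. For all $q\in V_H$ and $\ell\ge1$,*

$$D(R(q),R^\ell(q);\Omega)\lesssim\ell^{-2\gamma}\,\mathcal G(q).\tag{3.4}$$

*Proof.* Let $u=R(q)$, $e_y=R_{\omega_y}(q)-u\in W$ and $G_y=G(u,R_{\omega_y}(q);\omega_y)$. Since $\sum_y\chi_y=1$ and $u-g-q\in W$, Lemma 2.5 gives

$$\nabla(R^\ell(q)-u)=\sum_y\nabla(\mathrm{Id}-I)(\chi_ye_y)=\sum_y(\chi_y\nabla e_y+z_y),$$

where $z_y$ is supported in $N(Q_y)$. Theorem 3.1 with $S=N^3(Q_y)$ and (2.1) show that

$$\int_{N^3(Q_y)}\Phi(\nabla u,\nabla e_y)\,dx\lesssim\ell^{-2\gamma}G_y.$$

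By Lemma 2.5, (2.4) and the identity $1+2\gamma/r=2\gamma/s$,

$$\|z_y\|_p\lesssim\ell^{-1}\|\nabla e_y\|_{p,N^3(Q_y)}\lesssim\ell^{-2\gamma/s}G_y^{1/p}.$$

Then (2.5) on $N(Q_y)$ yields $\int_\Omega\Phi(\nabla u,z_y)\,dx\lesssim\ell^{-2\gamma}G_y$.

At each point only a bounded number of terms in the sum is nonzero. Hence (2.3), the monotonicity of $\Phi$ and $0\le\chi_y\le1$ imply

$$D(u,R^\ell(q);\Omega)\lesssim\ell^{-2\gamma}\sum_yG_y.$$

Finally, $\sum_yG_y\lesssim\mathcal G(q)$ by Lemma 2.6 and the bounded overlap of the patches. □

**Theorem 3.4.** *Let Assumptions 2.1 and 2.3 hold, let $u$ solve (1.1), and set $\Gamma=\|\nabla g\|_p^p+\|f\|_{p'}^{p'}$. Every solution of (3.1) satisfies*

$$D(u,u_{H,\ell};\Omega)\lesssim\ell^{-2\gamma}\,\Gamma\qquad\text{if }f_0=f,\tag{3.5a}$$
$$D(u,u_{H,\ell};\Omega)\lesssim(\ell^{-2\gamma}+H^{r'})\,\Gamma\qquad\text{if }f_0=0.\tag{3.5b}$$

*Proof.* By (2.1), $E(v)-E(u)\simeq D(u,v;\Omega)$ for all $v\in g+W_0^{1,p}(\Omega)$. With $q=I(u-g)$, the minimality in (3.1b) therefore gives

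$$D(u,u_{H,\ell};\Omega)\lesssim D(u,R^\ell(q);\Omega)\lesssim D(u,R(q);\Omega)+\ell^{-2\gamma}\mathcal G(q).$$

Testing (1.1) with $u-g$ shows that $\|\nabla u\|_p^p\lesssim\Gamma$. Hence $\mathcal G(q)\lesssim\Gamma$ by (2.6b).

If $f_0=f$, then $R(q)=u$ and (3.5a) follows. If $f_0=0$, we test both equations with $w=u-R(q)\in W$. For $D=D(u,R(q);\Omega)$ we obtain from (2.6b), (2.4) and Lemma 2.6

$$D\lesssim\int_\Omega fw\,dx\lesssim H\|f\|_{p'}\|\nabla w\|_p\lesssim H\,\Gamma^{1/p'}D^{1/r}\Gamma^{1/p-1/r}.$$

Thus $D\lesssim H^{r'}\Gamma$, which proves (3.5b). □

## 4 Optimality of the localization rate

We show next that the exponent in (3.4) cannot be improved by any local construction. We assume that the coarse data consist of a fixed set of moments on each cell. This holds for both projections of Example 2.4.

**Assumption 4.1.** There are linearly independent $\varphi_1,\dots,\varphi_m\in L^\infty((0,1)^d)$, independent of $H$ and extended $\mathbb Z^d$-periodically, such that $Iv=0$ on a cell $T$ whenever

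$$\int_{T'}v(x)\varphi_i(x/H)\,dx=0\qquad\text{for all }i\text{ and all cells }T'\subset N(T).$$

### 4.1 Degenerate states

We write $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$.

**Definition 4.2.** A *degenerate state* is a triple $(a_*,f_*,u_*)$ on $\mathbb R^d$ with the following properties.

1. The functions $a_*$, $1/a_*$ and $f_*$ are bounded, and $a_*>0$.
2. The function $u_*$ is a Lipschitz weak solution of $-\nabla\cdot(a_*A(\nabla u_*))=f_*$.
3. There are nonempty $\mathbb Z^{d-1}$-periodic open sets $Y_0,Y_1\subset\mathbb R^{d-1}$ such that $\nabla u_*=0$ a.e. in $\mathbb R\times Y_0$ and $|\nabla u_*|=1$ a.e. in $\mathbb R\times Y_1$.

**Proposition 4.3.** *Let $1<p<\infty$.*

a) *For $d\ge2$ there is a degenerate state with $a_*=1$ and smooth $f_*$.*

b) *For $d\ge3$ there is a degenerate state with $f_*=0$ and $\mathbb Z^d$-periodic $a_*$.*

*Proof.* For a), take a smooth $1$-periodic function $\psi\ge0$ that equals $0$ on one interval and $1$ on another. Set $u_*(x)=\int_0^{x_2}\psi^{1/(p-1)}\,dt$ and $f_*(x)=-\psi'(x_2)$. Part b) is proved in Appendix A. □

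Given a degenerate state, we set

$$(Y_{\rm soft},Y_{\rm stiff})=(Y_0,Y_1)\ \text{ if }p>2,\qquad(Y_{\rm soft},Y_{\rm stiff})=(Y_1,Y_0)\ \text{ if }p<2.$$

In both cases the definition of $\Phi$ gives

$$\Phi(\nabla u_*,\zeta)\le|\zeta|^r\ \text{ in }\mathbb R\times Y_{\rm soft},\qquad\Phi(\nabla u_*,\zeta)\ge|\zeta|^s\ \text{ in }\mathbb R\times Y_{\rm stiff}.\tag{4.1}$$

The next lemma shows that the moments of a constant can be cancelled inside the soft tubes.

**Lemma 4.4.** *There are $k\in\mathbb N$ and a smooth $\mathbb Z^d$-periodic function $b$, supported in $\mathbb R\times k^{-1}Y_{\rm soft}$, such that $\int_{(0,1)^d}(1-b)\varphi_i\,dx=0$ for $i=1,\dots,m$.*

*Proof.* By linear independence there are $\vartheta_j\in C_c^\infty((0,1)^d)$ with $\int\varphi_i\vartheta_j\,dx=\delta_{ij}$. We extend them periodically. Let $\rho$ be smooth and $\mathbb Z^{d-1}$-periodic, with mean one and support in $Y_{\rm soft}$. By the Riemann–Lebesgue lemma,

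$$\int_{(0,1)^d}\varphi_i(x)\vartheta_j(x)\rho(kx')\,dx\to\delta_{ij}\qquad\text{as }k\to\infty.$$

Fix $k$ such that this matrix is invertible. Then $b(x)=\rho(kx')\sum_j\lambda_j\vartheta_j(x)$ has the required moments for suitable $\lambda_j$. □

### 4.2 The lower bound

With $k$ from Lemma 4.4, we consider problem (1.1) with the data

$$a(x)=a_*(kx/H),\qquad f(x)=f_0(x)=\frac kHf_*(kx/H),\qquad g(x)=\frac Hk\,u_*(kx/H).\tag{4.2}$$

The bounds on $a$ do not depend on $H$, and the exact solution is $g$.

**Theorem 4.5.** *Let $1<p<\infty$, $p\neq2$, let Assumptions 2.3 and 4.1 hold, and let the data be given by (4.2) for a degenerate state. There are $c,C>0$, independent of $H$ and $\ell$, with the following property. For every integer $1\le\ell\le c/H$ there are $q\in V_H$ and a union of cells $S$ such that*

$$q=0\text{ on }N^\ell(S),\qquad\mathcal G(0)+\mathcal G(q)\le C,\qquad D(R(0),R(q);S)\ge c\,\ell^{-2\gamma}.\tag{4.3}$$

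**Remark 4.6.** The two coarse states belong to the same boundary value problem and agree on $\ell$ layers around $S$. Their ideal reconstructions nevertheless differ on $S$ by the order allowed in Theorem 3.1. The exponent reflects a balance between two costs per unit volume. Cancelling the moments of a perturbation of height $\delta H$ in the soft tubes costs $\delta^r$. Letting it decay over $\ell$ cells along the stiff tubes costs $(\delta/\ell)^s$. The two agree when $\delta^r=\ell^{-2\gamma}$.

*Proof of Theorem 4.5.* Here constants may also depend on the degenerate state, on $k$ and on $b$. They do not depend on $H$, $\ell$ or the integer $K\ge36$, a multiple of $4$ that will be fixed at the end. Assume $\ell H\le K^{-2}$ and set

$$L=K\ell,\qquad\delta=L^{-s/(r-s)},\qquad\text{so that}\qquad LH\le\frac1K,\qquad\delta^r=(\delta/L)^s=L^{-2\gamma}.$$

Let $Z_{\rm soft}=\Omega\cap(\mathbb R\times\frac HkY_{\rm soft})$, and define $Z_{\rm stiff}$ likewise.

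*Step 1: the coarse state.* Let $\eta\in W_0^{1,\infty}(\Omega)$ satisfy $0\le\eta\le1$, $|\nabla\eta|\le8$ and $\eta=1$ on $[\frac18,\frac78]^d$. Let $\chi(x_1)$ be continuous and $LH$-periodic, equal to $1$ on $[0,7\ell H]$, equal to $0$ on $[8\ell H,(L-\ell)H]$, and affine on the two remaining intervals of the period. Define

$$\bar w(x)=\delta H\,\eta(x)\big(1-\chi(x_1)\,b(x/H)\big),\qquad q=I\bar w.$$

We have $|\nabla\bar w|\lesssim\delta\le1$. Hence $\mathcal G(0)+\mathcal G(q)\lesssim1$ by (2.6b) and (4.2).

Choose a box $B=[n_1LH,n_2LH]\times B'$, with integers $n_1,n_2$, that is a union of cells and satisfies $[\frac38,\frac58]^d\subset B\subset[\frac14,\frac34]^d$. Then $\eta=1$ on $N^{\ell+2}(B)$. Let

$$S_0=\{x\in B:\ x_1\bmod LH\in[3\ell H,4\ell H]\},\qquad S=N(S_0),$$
$$P=\{x\in B:\ x_1\bmod LH\in[\tfrac14LH,\tfrac34LH]\}.$$

On $N^{\ell+2}(S_0)$ we have $\bar w=\delta H(1-b(\cdot/H))$. By Lemma 4.4 and Assumption 4.1, $q=0$ on $N^\ell(S)$. On $N(P)$ we have $\bar w=\delta H$, and (2.6b) gives $q=\delta H$ on $P$.

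*Step 2: an energy bound.* The set $\{\chi>0\}\cap Z_{\rm soft}$ has measure $\lesssim1/K$, and on it $\Phi(\nabla g,\nabla\bar w)\lesssim\delta^r$ by (4.1). Elsewhere $|\nabla\bar w|\lesssim\delta H$. Since $\nabla g$ is bounded, we have $\Phi(\nabla g,\nabla\bar w)\lesssim(\delta H)^s$ there. As $(\delta H)^s=\delta^r(LH)^s\le\delta^r/K$, we obtain

$$D(g,g+\bar w;\Omega)\lesssim\delta^r/K.$$

The function $g$ solves (1.1). Hence $R(0)=g$, and $E_0(v)-E_0(g)\simeq D(g,v;\Omega)$ for $v\in g+W_0^{1,p}(\Omega)$. Moreover $g+\bar w\in g+q+W$, so the minimality of $R(q)$ yields

$$D(g,R(q);\Omega)\lesssim\delta^r/K.$$

Let $w=R(q)-g$, so that $Iw=q$. By Lemma 2.6, $G(g,R(q);\Omega)\lesssim1$. From (2.4), and from (4.1) with Hölder's inequality, we deduce

$$\|\nabla w\|_p\lesssim\delta K^{-1/r},\qquad\|\nabla w\|_{1,Z_{\rm stiff}}\lesssim\frac\delta L\,K^{-1/s}.\tag{4.4}$$

Applying (2.6b) on $P$ and on $S_0$, where $Iw$ is known, we get

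$$\|w-\delta H\|_{1,P}\lesssim\delta HK^{-1/r},\qquad\|w\|_{1,S_0}\lesssim H\|\nabla w\|_{p,S}.\tag{4.5}$$

*Step 3: propagation along the stiff tubes.* Let $J=[nLH,(n+1)LH]$ with $n_1\le n<n_2$. For almost every $x'$ and all $x_1,y_1\in J$,

$$|w(x_1,x')-\delta H|\le|w(y_1,x')-\delta H|+\int_J|\partial_1w(t,x')|\,dt.$$

We average over those $y_1\in J$ with $(y_1,x')\in P$, which form an interval of length $LH/2$. We then integrate over $(x_1,x')\in S_0\cap Z_{\rm stiff}$ with $x_1\in J$ and sum over $n$. By (4.4) and (4.5),

$$\|w-\delta H\|_{1,S_0\cap Z_{\rm stiff}}\le\frac{2\ell}L\|w-\delta H\|_{1,P}+\ell H\|\nabla w\|_{1,Z_{\rm stiff}}\lesssim\frac{\delta H}K\big(K^{-1/r}+K^{-1/s}\big).$$

By periodicity, $|S_0\cap Z_{\rm stiff}|\gtrsim1/K$. We can therefore fix $K$, independently of $H$ and $\ell$, such that the left-hand side is at most $\frac12\delta H\,|S_0\cap Z_{\rm stiff}|$. Then $\|w\|_{1,S_0}\gtrsim\delta H/K$, and (4.5) and (2.4) give

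$$\delta/K\lesssim\|\nabla w\|_{p,S}\lesssim D(g,R(q);S)^{1/r}.$$

Since $\delta^r=(K\ell)^{-2\gamma}$, this proves (4.3). □

We call a map $\widetilde R:V_H\to W^{1,p}(\Omega)$ *$\ell$-local* if, for every cell $T$, the restriction of $\widetilde R(q)$ to $T$ is determined by the restriction of $q$ to $N^\ell(T)$. The map may depend on $a$, $f$ and $g$ in any way.

**Corollary 4.7.** *In the setting of Theorem 4.5, every $\ell$-local map with $\ell\le c/H$ satisfies*

$$\sup_{\mathcal G(q)\le C}D(R(q),\widetilde R(q);\Omega)\ge\frac c4\,\ell^{-2\gamma}.$$

*For $d\ge3$ this holds with $f=0$, and for $d\ge2$ it holds with $a=1$.*

*Proof.* For $q$ and $S$ as in (4.3) we have $\widetilde R(q)=\widetilde R(0)$ on $S$. We apply the triangle inequality for $D(\cdot,\cdot;S)^{1/2}$ and Proposition 4.3. □

The map $R^\ell$ is $(3\ell+4)$-local. Theorem 3.3 is therefore sharp, and no other artificial boundary condition or assembly rule improves its order.

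## 5 Conclusion

We have shown that nonlinear correctors for the $p$-Laplacian with rough coefficients localize at the rate $\ell^{-p/|p-2|}$ in the natural distance, and that this rate is optimal for every $p\ne2$. An exponential bound must therefore have constants that depend on the state, as in the weighted estimates of [8].

The lower bound concerns the reconstruction map, uniformly over coarse states of bounded energy. It does not exclude a smaller error of (3.1b) for particular data. We have not decided whether localization is faster in the plane with zero load, or with coarse functionals adapted to the solution. The cost of solving the coarse problem (3.1b), which need not be convex, has also not been studied here.

## A A degenerate state with zero load

In this appendix we prove Proposition 4.3 b). It suffices to treat $d=3$, since the state can be taken constant in further variables.

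A *pair* $(u,\sigma)$ on a three-dimensional open set consists of a Lipschitz function $u$ and a bounded divergence-free field $\sigma$, both smooth outside a closed null set. It is *$M$-admissible* if almost everywhere

$$|\nabla u|\le M,\qquad|\sigma|\le M,\qquad\sigma\cdot\nabla u\ge1/M.$$

Under a change of variables $\Psi$ we replace $u$ by $u\circ\Psi$, and $\sigma$ by its Piola transform $|\det D\Psi|\,(D\Psi)^{-1}\sigma\circ\Psi$. This preserves the divergence constraint and the fluxes through surfaces, and it multiplies $\sigma\cdot\nabla u$ by $|\det D\Psi|$.

The first lemma replaces one Fourier mode by a mode of double frequency in the other variable. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Lemma A.1.** *There is $\lambda_0\in(0,1)$ such that for all $\kappa,\mu\in(0,\lambda_0]$ there is a pair $(U,\Sigma)$ on $\mathbb T^2\times(0,1)$, with coordinates $(\xi_1,\xi_2,t)$, that is $M$-admissible for some $M$ and satisfies*

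$$U=\cos\xi_1,\quad\Sigma_3=-\cos\xi_1\quad\text{at }t=0,\qquad U=\kappa\cos2\xi_2,\quad\Sigma_3=-\mu\cos2\xi_2\quad\text{at }t=1.$$

*Proof. Step 1: exchange of the modes.* Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For $T>1$ set $c_1(t)=\chi(t-T)e^{-2t}$ and $c_2(t)=\chi(-t-T)e^{-t}$. On $(\mathbb R/\pi\mathbb Z)\times\mathbb T\times[-T-1,T+1]$ define

$$u=c_1\cos2x_1+c_2\cos x_2,\qquad\sigma=\big(c_1'\sin2x_1,\ c_2'\sin x_2,\ -2c_1\cos2x_1-c_2\cos x_2\big).$$

Then $\nabla\cdot\sigma=0$, and $\sigma=\nabla u$ for $|t|\le T$.

For $t\le-T$, both $\sigma$ and $\nabla u$ differ by $O(e^{-t})$ from $\nabla(e^{-2t}\cos2x_1)$, which has length $2e^{-2t}$. For $t\ge T$, they differ by $O(e^{-2t})$ from $\nabla(e^{-t}\cos x_2)$, which has length $e^{-t}$. We fix $T$ so large that $\sigma\cdot\nabla u>0$ in both regions.

The product then vanishes only at the two critical points $(0,\pi,\log2)$ and $(\pi/2,0,\log2)$. The Hessian of $u$ at these points is $Q=\pm\operatorname{diag}(-1,\frac12,\frac12)$.

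*Step 2: removal of the zeros.* Take a small ball of radius $\varepsilon$ centered at a critical point. Write its points as $\varepsilon\tau e$ with $|e|=1$ and $0<\tau<1$, and let $\Psi_\nu(\varepsilon\tau e)=\varepsilon\tau^\nu e$. With $P_e=\mathrm{Id}-e\otimes e$ we have

$$D\Psi_\nu=\tau^{\nu-1}(P_e+\nu\,e\otimes e),\qquad\det D\Psi_\nu\,(D\Psi_\nu)^{-1}=\tau^{2\nu-2}(\nu P_e+e\otimes e).$$

Moreover $(\nabla u)\circ\Psi_\nu=\varepsilon\tau^\nu(Qe+O(\varepsilon))$. In the ball we replace $u$ by $\tilde u=u\circ\Psi_{1/2}$, and $\sigma=\nabla u$ by its Piola transform $\tilde\sigma$ under $\Psi_{2/3}$. The powers of $\tau$ cancel, and

$$\nabla\tilde u=\varepsilon\big(P_e+\tfrac12e\otimes e\big)(Qe+O(\varepsilon)),\qquad\tilde\sigma=\varepsilon\big(\tfrac23P_e+e\otimes e\big)(Qe+O(\varepsilon)).$$

Both fields are bounded. For small $\varepsilon$,

$$\tilde\sigma\cdot\nabla\tilde u\ge\varepsilon^2\big(\tfrac12|Qe|^2-O(\varepsilon)\big)\ge\varepsilon^2/16.$$

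The values of $u$ and the normal component of $\sigma$ on the sphere are unchanged. The center is a removable singularity for the bounded divergence-free field $\tilde\sigma$. We have thus obtained an admissible pair.

*Step 3: the amplitudes.* We substitute $x_1=\xi_1/2$ and $x_2=2\xi_2$, and map $[-T-1,T+1]$ affinely and increasingly onto $[0,\frac12]$. After multiplying the function and the field by positive constants, we obtain $(U,\Sigma)$ with the required values at $t=0$. At $t=\frac12$ we have $U=\kappa_0\cos2\xi_2$ and $\Sigma_3=-\mu_0\cos2\xi_2$ for some $\kappa_0,\mu_0>0$.

Let $\lambda_0=\frac12\min\{\kappa_0,\mu_0,1\}$. On $[\frac12,1]$ let $c$ and $h$ be the affine functions decreasing from $\kappa_0$ to $\kappa$ and from $\mu_0$ to $\mu$, respectively. Set

$$U=c\cos2\xi_2,\qquad\Sigma=\big(0,\ \tfrac12h'\sin2\xi_2,\ -h\cos2\xi_2\big).$$

Then $\nabla\cdot\Sigma=0$, and $\Sigma\cdot\nabla U=-ch'\sin^22\xi_2-hc'\cos^22\xi_2$ is bounded below by a positive constant. □

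To make the field parallel to the gradient we use the following special case of [15, Theorem 3.2].

**Theorem A.2** (Müller and Šverák). *Let $\mathcal K$ be a compact set of $4\times3$ matrices. Let $\mathcal U_1,\mathcal U_2,\dots$ be open sets such that $\sup_{X\in\mathcal U_i}\operatorname{dist}(X,\mathcal K)\to0$. Suppose that each $X\in\mathcal U_i$ is the midpoint of two elements of $\mathcal U_{i+1}$ whose difference has rank at most one. Then for every ball $B\subset\mathbb R^3$ and every $C^1$ map $v:B\to\mathbb R^4$ with $\nabla v\in\mathcal U_1$, there is a Lipschitz map $\tilde v$ with $\nabla\tilde v\in\mathcal K$ a.e. and $|\tilde v-v|\le\operatorname{dist}(\cdot,\partial B)$.*

**Lemma A.3.** *For every $M\ge1$ there is $M'$ with the following property. Let $(u,\sigma)$ be $M$-admissible on a bounded open set $O\subset\mathbb R^3$. Then there are $M'$-Lipschitz maps $\phi:\mathbb R^3\to\mathbb R$ and $\psi:\mathbb R^3\to\mathbb R^3$, vanishing outside $O$, such that almost everywhere in $O$*

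$$\sigma+\operatorname{curl}\psi=m\,\nabla(u+\phi),\qquad1/M'\le m\le M',\qquad1/M'\le|\nabla(u+\phi)|\le M'$$

*for a measurable scalar function $m$.*

*Proof.* For a $4\times3$ matrix $X$ let $F$ be its first row, and let $J$ be the curl of the linear map given by the other three rows. In the Frobenius norm, $|F|+|J|\le2|X|$.

Suppose that $F\cdot J>0$, and let $\varphi\in[0,\pi/2)$ be the angle between the two vectors. Choose orthonormal vectors $n,n'$ and numbers $b_1\ge b_2>0$ with $b_1^2+b_2^2=1$ such that

$$F=|F|(b_1n+b_2n'),\qquad J=|J|(b_2n+b_1n').$$

Then $2b_1b_2=\cos\varphi$, and $\epsilon:=(b_1^2-b_2^2)^{1/2}=(\sin\varphi)^{1/2}$. Define

$$X_\pm=X\pm\epsilon\,\big(|F|,\ |J|\,n\times n'\big)\otimes n.$$

Since $n\times(n\times n')=-n'$, the corresponding vectors are

$$F_\pm=|F|\big((b_1\pm\epsilon)n+b_2n'\big),\qquad J_\pm=|J|\big(b_2n+(b_1\mp\epsilon)n'\big).$$

Because $(b_1+\epsilon)(b_1-\epsilon)=b_2^2$, the vector $J_\pm$ is a positive multiple of $F_\pm$. Furthermore,

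$$|X_\pm-X|\le2\epsilon|X|,\qquad\min\Big\{\frac{|F_\pm|}{|F|},\frac{|J_\pm|}{|J|}\Big\}\ge\max\{\tfrac12\cos\varphi,\ 1-\epsilon\}.\tag{A.1}$$

Let $M_1=3M$ and $\mathcal U_1=\{|X|<M_1,\ F\cdot J>1/M_1\}$. For $i\ge2$ let

$$\mathcal U_i=\{|X|<M_i,\ |F|>1/M_i,\ |J|>1/M_i,\ \varphi<4^{-i}\}.$$

On $\mathcal U_1$ the quantities $|F|$, $|J|$ and $\cos\varphi$ are bounded below. By (A.1) we can thus choose $M_2$, depending only on $M$, such that $X_\pm\in\mathcal U_2$ for all $X\in\mathcal U_1$. For $i\ge2$ set $M_{i+1}=(1+2^{1-i})M_i$. On $\mathcal U_i$ we have $\epsilon<2^{-i}$, and (A.1) gives $X_\pm\in\mathcal U_{i+1}$.

The sequence $M_i$ has a finite limit $M_\infty$. The set

$$\mathcal K=\{|X|\le M_\infty,\ |F|\ge1/M_\infty,\ |J|\ge1/M_\infty,\ \varphi=0\}$$

is compact and contains all these $X_\pm$. Hence $\operatorname{dist}(X,\mathcal K)\le2^{1-i}M_\infty$ on $\mathcal U_i$ for $i\ge2$, and Theorem A.2 applies.

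Let $x_0$ be a point near which the pair is smooth. The field

$$\psi_0(x)=\int_0^1t\,\sigma(x_0+t(x-x_0))\times(x-x_0)\,dt$$

satisfies $\operatorname{curl}\psi_0=\sigma$ near $x_0$ and $|\nabla\psi_0(x_0)|\le M$. Therefore $v=(u,\psi_0)$ has $\nabla v\in\mathcal U_1$ on all sufficiently small balls centered at $x_0$. By Vitali's theorem, countably many disjoint balls of this kind cover $O$ up to a null set.

On each ball, Theorem A.2 gives a difference $\tilde v-v$ whose extension by zero has Lipschitz constant at most $M_1+M_\infty$. The sum $(\phi,\psi)$ of these differences has the same bound, and the conclusion follows from the definition of $\mathcal K$. □

*Proof of Proposition 4.3 b).* Choose $\kappa>0$ so small that $\kappa\le\lambda_0$ and $\mu:=(2\kappa)^{p-1}\le\lambda_0$. Then $\lambda:=2\kappa<1$. Let $(U,\Sigma)$ be given by Lemma A.1.

*Step 1: the cascade.* We define a pair on $\mathbb T^2\times(-1,1)$, with coordinates $y$. In the layer $2^{-n-1}<y_3<2^{-n}$ with even $n\ge0$ we set

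$$u=\kappa^nU,\qquad\sigma=\mu^n\big(\Sigma_1,\Sigma_2,-\tfrac12\Sigma_3\big),$$

where $U$ and $\Sigma$ are evaluated at $(2^ny_1,\,2^ny_2,\,2-2^{n+1}y_3)$. For odd $n$ we exchange $y_1$ with $y_2$ and $\sigma_1$ with $\sigma_2$. For $y_3\le0$ we set $u=0$ and $\sigma=0$.

The field $\sigma$ is divergence-free in each layer. At $y_3=2^{-n}$ the adjacent layers give the same values

$$u=\kappa^n\cos(2^ny_j),\qquad\sigma_3=\tfrac12\mu^n\cos(2^ny_j),$$

where $j=1$ for even $n$ and $j=2$ for odd $n$. In layer $n$, the pair $(\lambda^{-n}u,\ \lambda^{-n(p-1)}\sigma)$ is admissible with a constant independent of $n$. Both $u$ and $\sigma$ tend to zero uniformly as $y_3\to0$. Hence $u$ is Lipschitz and $\sigma$ is divergence-free on the whole set.

*Step 2: a periodic array of tubes.* We transport the pair to the shell $\frac18\le\varrho\le\frac14$ by

$$x=\Big(\frac{y_2}{2\pi},\ \varrho\cos y_1,\ \varrho\sin y_1\Big),\qquad\varrho=\frac{1+y_3}8,\qquad0\le y_3\le1,$$

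and extend it by zero to $\varrho<\frac18$. The result is $1$-periodic in $x_1$.

On $\varrho=\frac14$, both $u$ and the outward normal component of $\sigma$ are positive multiples of $\cos y_1$. The same is true of the function $x_2$ and the constant field $e_2$. After multiplying $u$ and $\sigma$ by positive constants, we can therefore continue the pair by $(x_2,e_2)$ for $\varrho>\frac14$.

We repeat the construction around each line $\mathbb R\times\{j\}$, $j\in\mathbb Z^2$, in such a way that $u-x_2$ and $\sigma$ are $\mathbb Z^3$-periodic. The normalized pairs in the layers remain admissible, uniformly in $n$.

*Step 3: the scalar coefficient.* We apply Lemma A.3 to $(\lambda^{-n}u,\ \lambda^{-n(p-1)}\sigma)$ in one period $0<x_1<1$ of the $n$-th layer. We extend the resulting $\phi_n,\psi_n$ periodically and set

$$u_*=u+\sum_n\lambda^n\phi_n,\qquad\sigma_*=\sigma+\operatorname{curl}\sum_n\lambda^{n(p-1)}\psi_n.$$

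Then $u_*$ is Lipschitz and $\sigma_*$ is divergence-free. In layer $n$ we have $\sigma_*=m\lambda^{n(p-2)}\nabla u_*=a_*A(\nabla u_*)$, with

$$a_*=m\,\big(\lambda^{-n}|\nabla u_*|\big)^{2-p}.$$

By Lemma A.3, this coefficient lies between positive constants independent of $n$. Outside the layers we set $a_*=1$. There $(\nabla u_*,\sigma_*)$ equals $(0,0)$ or $(e_2,e_2)$.

Thus $\sigma_*=a_*A(\nabla u_*)$ almost everywhere, and $(a_*,0,u_*)$ is a degenerate state with

$$Y_0=\{x':\operatorname{dist}(x',\mathbb Z^2)<\tfrac18\},\qquad Y_1=\{x':\operatorname{dist}(x',\mathbb Z^2)>\tfrac14\}.\qquad\square$$
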